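# The exact range of Cesàro summability in each superharmonically weighted Dirichlet space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mashreghi, Parisé and Ransford proved that Taylor series are $(C,\alpha)$-summable in every superharmonically weighted Dirichlet space when $\alpha>1/2$, and that this fails at $\alpha=1/2$ for one weight. We give a necessary and sufficient condition for $(C,\alpha)$-summability for each weight and each $\alpha\ge0$, and a formula for the critical order of the weight. These results also hold in the higher-order and $L^p$ versions of the spaces, where the universal threshold is $1/p$. We determine all ranges of summability that occur in Dirichlet spaces, and we strengthen the original theorem to a sharp strong summability theorem.

## 1. Introduction

Define $A_n^\alpha$ by $(1-z)^{-1-\alpha}=\sum_{n\ge0}A_n^\alpha z^n$, with $A_n^\alpha=0$ for $n<0$. For $f=\sum a_lz^l$ and $\alpha\ge0$ put
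$$\sigma_n^\alpha f=\frac1{A_n^\alpha}\sum_{l=0}^nA_{n-l}^\alpha a_lz^l,\qquad S_nf=\sigma_n^0f .$$
Throughout, $\omega\not\equiv\infty$ is a positive superharmonic function on the unit disk $\mathbb D$, and $dA$ is normalized area. Fix $1<p<\infty$, $s>-1$ and an integer $d\ge0$, and put $p'=p/(p-1)$. Let $X$ be the Banach space of holomorphic functions with
$$\|f\|_X^p=\sum_{l<d}|f^{(l)}(0)|^p+\int_{\mathbb D}|f^{(d)}(z)|^p\,\omega(z)(1-|z|^2)^s\,dA(z)<\infty .$$
The choice $(p,d,s)=(2,1,0)$ gives the weighted Dirichlet space $\mathcal D_\omega$. The choice $(2,d,d-1)$, with $\omega=P\mu$ the Poisson integral of a measure on the circle $\mathbb T$, gives the higher-order space $\mathcal H_{\mu,d}$. We study the set
$$\Sigma=\{\alpha\ge0:\ \sigma_n^\alpha f\to f\text{ in }X\text{ for every }f\in X\}.$$
If $\alpha\in\Sigma$, then every larger number is in $\Sigma$ [H, Theorem 43].

### Previous results

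Mashreghi and Ransford [MR1] proved that $1\in\Sigma$ for every $\mathcal D_\omega$. Mashreghi, Parisé and Ransford [MPR] improved this to $\Sigma\supset(1/2,\infty)$, with equality for $\omega=P\delta_1$. Ghara, Gupta and Reza [GGR] extended both statements to $\mathcal H_{\mu,d}$. Dellepiane, Mashreghi, Nasri and Verreault [DMNV] showed that, for $\omega=P\delta_1$, one has $\|\sigma_n^\alpha\|\sim C_\alpha n^{1/2-\alpha}$ when $\alpha<1/2$, and $\|\sigma_n^{1/2}\|\sim\frac12\sqrt{\log n}$. Nörlund means are treated in [BB].

These results concern either all weights at once or the worst weight. To my knowledge, no criterion was known for a given weight and a given $\alpha\le1/2$.

### New results

For $n\ge2$ and $j\in\mathbb Z_n=\mathbb Z/n\mathbb Z$, put $r_n=1-1/n$ and $\zeta_j=e^{2\pi ij/n}$. Let $I_j$ be the arc $[\zeta_j,\zeta_{j+1})$, and set
$$Q_j=\{r\xi:r_n\le r<1,\ \xi\in I_j\},\qquad w_j=\int_{Q_j}\omega\,dA,\qquad u_j=w_j^{1-p'}.$$
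The dependence on $n$ is suppressed. Write $|j|=\operatorname{dist}(j,n\mathbb Z)$ and $\langle j\rangle=1+|j|$. An *interval* $J\subset\mathbb Z_n$ is a nonempty set of consecutive residues, possibly all of $\mathbb Z_n$. We write $w(J)=\sum_{j\in J}w_j$, and similarly for $u$.

We use three quantities.

* $\kappa_n(\alpha)$ is the norm on $\ell^p(w)$ of the matrix $K=(\langle j-k\rangle^{-1-\alpha})_{j,k\in\mathbb Z_n}$.
* $\tau_n(\alpha)$ is the least $\tau$ such that every interval $J\subset\mathbb Z_n$ satisfies the testing conditions of Sawyer type [S]
$$\sum_{j\in J}w_j\Big(\sum_{k\in J}\frac{u_k}{\langle j-k\rangle^{1+\alpha}}\Big)^p\le\tau^pu(J),\qquad
\sum_{j\in J}u_j\Big(\sum_{k\in J}\frac{w_k}{\langle j-k\rangle^{1+\alpha}}\Big)^{p'}\le\tau^{p'}w(J).$$
* $\Lambda(m)$ is the supremum, over all $n$ and all intervals $J\subset\mathbb Z_n$ with $m$ elements, of
$$[J]=m^{-1}w(J)^{1/p}u(J)^{1/p'}.$$

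**Theorem A.** *Let $\omega$ be any positive superharmonic weight.*

1. *For $0<\alpha<2$ and $n\ge2$,*
$$\|\sigma_{n+d}^\alpha\|_{X\to X}\asymp\kappa_n(\alpha)\asymp\tau_n(\alpha),$$
*with constants independent of $n$ and $\omega$. Moreover, $\alpha\in\Sigma$ if and only if $\sup_n\tau_n(\alpha)<\infty$.*
2. *$0\in\Sigma$ if and only if $\sup_m\Lambda(m)<\infty$.*
3. *The critical order is*
$$\inf\Sigma=\limsup_{m\to\infty}\frac{\log\Lambda(m)}{\log m}\le\frac1p .$$

In particular, $\Sigma$ depends only on $\omega$ and $p$. For $p=2$, the last inequality alone gives the positive results of [MPR] and [GGR].

A weight $v$ on $\mathbb T$ belongs to the Muckenhoupt class $A_p$ if
$$\sup_I\Big(\frac1{|I|}\int_Iv\Big)\Big(\frac1{|I|}\int_Iv^{1-p'}\Big)^{p-1}<\infty,$$
where $I$ runs over all arcs. A closed set $E\subset\mathbb T$ is *porous* if, for some $c>0$, every arc $I$ contains an arc of length $c|I|$ that misses $E$.

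**Theorem B.** *Let $\omega=P\mu$, where $\mu\ne0$ is a finite positive measure on $\mathbb T$.*

1. *The Taylor series of every $f\in X$ converges in $X$ if and only if $\mu$ is absolutely continuous with density in $A_p$.*
2. *If $\operatorname{supp}\mu\ne\mathbb T$, then $\inf\Sigma=1/p$. If $\mu$ has an atom, or has porous support, then $\Sigma=(1/p,\infty)$.*
3. *Let $p=2$, $0<a<1/2$ and $\gamma=1/(1-2a)$. Parametrize $\mathbb T$ by $t\in[-\pi,\pi]$. Then $\Sigma$ is as follows.*

| $\mu$ | $\Sigma$ |
|---|---|
| $dt$ | $[0,\infty)$ |
| $\lvert t\rvert\,dt$ | $(0,\infty)$ |
| $\lvert t\rvert^\gamma\,dt$ | $[a,\infty)$ |
| $\lvert t\rvert^\gamma\,dt/\log(2\pi/\lvert t\rvert)$ | $(a,\infty)$ |
| $\mathbf 1_{[0,\pi]}\,dt$ | $[1/2,\infty)$ |
| a point mass | $(1/2,\infty)$ |

Thus the sets $\Sigma$ that occur for the spaces $\mathcal D_\omega$ are exactly the open and closed half-lines with endpoint in $[0,1/2]$. For example, $\omega(z)=1-\operatorname{Re}z$ has boundary values comparable to $t^2$, so it gives $\Sigma=[1/4,\infty)$.

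The last theorem strengthens the conclusion of [MPR] for all weights at once.

**Theorem C.** *For every positive superharmonic $\omega$ and every $f\in\mathcal D_\omega$,*
$$\frac1N\sum_{n<N}\|S_nf-f\|_{\mathcal D_\omega}^2\to0 .$$
*Moreover, $S_nf\to f$ as $n\to\infty$ outside a set $E$ with $\sum_{n\in E}1/(n+1)<\infty$.*

*Both statements are sharp for $\omega=P\delta_1$. The exponent $2$ cannot be increased, and for every infinite set $E$ as above there is an $f$ with $\|S_nf\|\to\infty$ along $E$.*

### Results used without proof

**(R1)** If $v\in A_p$, the Fourier partial sum operators are uniformly bounded on $L^p(v)$ [HMW]. Also $\|v\|_{L^{1+\varepsilon}}\le C\|v\|_{L^1}$ for some $\varepsilon>0$ [CF]. All constants depend only on $p$ and on a bound for the $A_p$ constant of $v$.

**(R2)** ([NTV] for $p=2$; [LSU] and [T] in general.) Let $\nu,\lambda$ be finite measures on $[0,1)$. Let $T(f\nu)=\sum_I\gamma_I\mathbf 1_I\int_If\,d\nu$ be a finite sum over dyadic intervals, with $\gamma_I\ge0$. Suppose that for every dyadic $I$,
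$$\int_IT(\mathbf 1_I\nu)^p\,d\lambda\le\tau^p\nu(I),\qquad \int_IT(\mathbf 1_I\lambda)^{p'}d\nu\le\tau^{p'}\lambda(I).$$
Then $\|T(f\nu)\|_{L^p(\lambda)}\le C_p\tau\|f\|_{L^p(\nu)}$.

**(R3)** (The one-third trick; see [M].) Every arc of $\mathbb R/\mathbb Z$ lies in an arc of comparable length that is either dyadic or the translate by $1/3$ of a dyadic arc.

**(R4)** ([RS], [A]; see [MR1, §2].) There is a finite positive measure $\mu$ on $\overline{\mathbb D}$ with the following property. If $f\in\mathcal D_\omega$, then for $\mu$-almost every $\zeta$ we have $f=\text{const}+(z-\zeta)g_\zeta$ with $g_\zeta\in H^2$, and
$$\int|f'|^2\omega\,dA=\int\|g_\zeta\|_{H^2}^2\,d\mu(\zeta).$$
For $\omega=P\delta_1$ the measure is $\delta_1$, and every $g_1\in H^2$ occurs.

In Sections 2–4, implied constants never depend on $n$ or $\omega$. We write $d\xi$ for normalized arc length on $\mathbb T$.

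## 2. Preliminaries

Put $W=\omega\cdot(1-|z|^2)^s$, $\delta(z)=1-|z|$ and $M=4+2s>2$. Let $\|\cdot\|$ be the norm of $L^p(W\,dA)$, and let $\mathcal A$ be the subspace of holomorphic functions. It is closed because $W$ is locally bounded below.

### The weight

Let $\varphi_a(z)=(a-z)/(1-\bar az)$. The function $\omega\circ\varphi_a$ is superharmonic, and $(s+1)(1-|z|^2)^sdA$ is a radial probability measure. Hence
$$\frac{\omega(a)}{s+1}\ge\int\omega(\varphi_a(z))(1-|z|^2)^s\,dA=\int\frac{(1-|a|^2)^{s+2}}{|1-\bar az|^{M}}\,W(z)\,dA .$$
Since $|1-\bar az|\le2\delta(a)+|z-a|$, we obtain
$$\int_{\mathbb D}\Big(1+\frac{|z-a|}{\delta(a)}\Big)^{-M}W(z)\,dA(z)\lesssim\delta(a)^2W(a)\qquad(a\in\mathbb D).\tag{1}$$
In particular, $W$ is integrable. Define
$$\beta_k(z)=(1+n|z-\zeta_k|)^{-M},\qquad R_k=\Big\{a:\tfrac1{2n}\le\delta(a)\le\tfrac3{2n},\ |a-\zeta_k|\le\tfrac{10}n\Big\}.$$
The set $Q_k'=Q_k\cap\{\delta\ge1/(2n)\}$ lies in $R_k$ and has area $\asymp n^{-2}$. Applying (1) at the points of $R_k$ gives
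$$\int_{Q_k}W\,dA\lesssim\int\beta_kW\,dA\lesssim n^{-2}\inf_{R_k}W\lesssim\int_{Q_k'}W\,dA\le\int_{Q_k}W\,dA .$$
This also holds with $s=0$, and $W\asymp n^{-s}\omega$ on $Q_k'$. Therefore
$$\int\beta_kW\,dA\asymp n^{-2}\inf_{R_k}W\asymp n^{-s}w_k .\tag{2}$$
On $Q_j$ we have $\beta_k\asymp\langle j-k\rangle^{-M}$, so
$$\sum_j\langle j-k\rangle^{-M}w_j\le C_Mw_k .\tag{3}$$
Since $w$ does not depend on $s$, inequality (3) holds for **every** $M>2$.

In particular, $w_j\lesssim\langle j-k\rangle^3w_k$. By Young's inequality, a matrix with entries $O(\langle j-k\rangle^{-5})$ therefore has norm $O(1)$ on $\ell^p(w)$. We call such matrices *negligible*.

Write $\|x\|_w^p=n^{-s}\sum_k|x_k|^pw_k$. The factor $n^{-s}$ does not affect operator norms.

**Lemma 1.** *For $g\in\mathcal A$ and $\lambda\in\mathbb D$, put $g_\lambda(z)=g(\lambda z)$ and $G_k(g)=\sup_{\xi\in I_k}|g(r_n\xi)|$. Then:*

(a) $\big\|\sum_kx_k\beta_k\big\|\lesssim\|x\|_w$ *for every vector $x$;*

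(b) $\|G(g)\|_w\lesssim\|g\|$;

(c) $\|g_\lambda\|\lesssim\rho^{M/p}\|g\|$, *where* $\rho=|1-\lambda|/(1-|\lambda|)$;

(d) *polynomials are dense in $\mathcal A$.*

*Proof.* (a) We have $\sum_k\beta_k\lesssim1$, so $|\sum x_k\beta_k|^p\lesssim\sum|x_k|^p\beta_k$ by Hölder's inequality. Now use (2).

(b) For $\xi\in I_k$, the disk with center $r_n\xi$ and radius $1/(2n)$ lies in $R_k$. Subharmonicity gives $G_k(g)^p\lesssim n^2\int_{R_k}|g|^p\,dA$. Use (2) and the bounded overlap of the sets $R_k$.

(c) Bound $|g(\lambda z)|^p$ by the mean of $|g(a)|^p$ over the disk $|a-\lambda z|<\delta(\lambda z)/2$. In this disk,
$$\tfrac12\delta(\lambda z)\le\delta(a)\le\tfrac32\delta(\lambda z),\qquad |a-z|\le\tfrac12\delta(\lambda z)+|1-\lambda|\le3\rho\,\delta(a).$$
Fubini's theorem and (1) give
$$\|g_\lambda\|^p\lesssim\int\frac{|g(a)|^p}{\delta(a)^2}\int_{|z-a|\le3\rho\delta(a)}W(z)\,dA(z)\,dA(a)\lesssim\rho^M\|g\|^p .$$

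(d) For $0<t<\lambda<1$, the same argument gives
$$\int_{|z|>t}|g_\lambda|^pW\,dA\lesssim\int_{\delta<3(1-t)}|g|^pW\,dA .$$
The right side tends to $0$ as $t\to1$. Hence $g_\lambda\to g$ in $\mathcal A$ as $\lambda\uparrow1$. Each $g_\lambda$ is a uniform limit of polynomials. ∎

### Reduction to $\mathcal A$

Let $N_n(\alpha)\ge1$ be the norm of $\sigma_n^\alpha$ on $\mathcal A$. Comparing coefficients shows that
$$(\sigma_{n+d}^\alpha f)^{(d)}=\frac{A_n^\alpha}{A_{n+d}^\alpha}\,\sigma_n^\alpha(f^{(d)}).$$
The first $d$ coefficients of $f$ are multiplied by numbers in $[0,1]$. Polynomials are dense in $X$ by Lemma 1(d), and $\sigma_n^\alpha f\to f$ for polynomials $f$. Together with the Banach–Steinhaus theorem, these facts give
$$\|\sigma_{n+d}^\alpha\|_{X\to X}\asymp N_n(\alpha),\qquad \alpha\in\Sigma\iff\sup_nN_n(\alpha)<\infty .\tag{4}$$

### Averages

For an interval $J$ with $m$ elements, let $E_Jx=(m^{-1}\sum_{k\in J}x_k)\mathbf 1_J$. By Hölder's inequality, its norm on $\ell^p(w)$ is $[J]$, attained at $x=u\mathbf 1_J$. In particular, $[J]\ge1$.

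Let $v_n$ be the function on $\mathbb T$ equal to $nw_k$ on $I_k$. Then
$$\sup_m\Lambda(m)<\infty\iff\text{the }A_p\text{ constants of the }v_n\text{ are bounded}.\tag{5}$$
Indeed, $[J]^p$ is the $A_p$ product of $v_n$ on the arc $\bigcup_{k\in J}I_k$. An arc longer than $I_0$ lies in such a union of at most three times its length. On a shorter arc, $v_n$ is comparable to a constant by (3).

### Smooth multipliers

We use the classical technique of smooth cutoffs. Let $(\Delta c)_l=c_l-c_{l-1}$. A *bump* is a sequence $(c_l)_{l\in\mathbb Z}$, depending on $n$, that is supported in $[-2n,2n]$ and satisfies $|\Delta^Lc|\le C_Ln^{-L}$ for every $L\ge0$. If $c$ is a bump, then so is $c^\sharp=(c_lr_n^{-l})$, by the Leibniz rule for differences.

Put $\Phi_c(z)=\sum c_lz^l$. The identity $(1-z)^L\Phi_c=\Phi_{\Delta^Lc}$ gives
$$|\Phi_c(z)|\lesssim_Ln(1+n|1-z|)^{-L}\tag{6}$$
for $|z|=1$. If $c$ is supported in $[0,2n]$, then (6) holds for all $|z|\le1$.

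For $g=\sum a_lz^l$, write $c*g=\sum_{l\ge0}c_la_lz^l$. Then
$$(c*g)(z)=\int_{\mathbb T}\Phi_{c^\sharp}(\bar\xi)\,g(r_n\xi z)\,d\xi\qquad(|z|\le1).\tag{7}$$

**Lemma 2.** *Let $c$ be a bump.*

(a) $\|c*g\|\lesssim\|g\|$ *for $g\in\mathcal A$.*

(b) *If $c$ is supported in $[0,2n]$ and $h$ is a polynomial, then* $\|c*h\|^p\lesssim n^{-s}\int_{\mathbb T}|h|^pv_n\,d\xi$.

(c) *If $h$ is a polynomial of degree at most $n$, then* $\|(h(\zeta_j))_j\|_w\lesssim\|h\|$.

*Proof.* (a) Apply Minkowski's inequality to (7). Use Lemma 1(c) with $\lambda=r_n\xi$, for which $\rho\le1+n|1-\xi|$, and (6) with $L>M+1$.

(b) We have $(c*h)(z)=\int\Phi_c(z\bar\xi)h(\xi)\,d\xi$. By (6),
$$|c*h|\lesssim\sum_k\Big(n\int_{I_k}|h|\,d\xi\Big)\beta_k .$$
Apply Lemma 1(a) and Jensen's inequality.

(c) Use (7) with a bump equal to $1$ on $[0,n]$. By (6), $|h(\zeta_j)|\lesssim\sum_k\langle j-k\rangle^{-5}G_k(h)$. The matrix here is negligible, so Lemma 1(b) finishes the proof. ∎

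## 3. The norms of the Cesàro means

**Proposition 3.** *For $0<\alpha<2$ we have $N_n(\alpha)\asymp\kappa_n(\alpha)$. Also, $\sup_nN_n(0)<\infty$ if and only if $\Lambda$ is bounded.*

*Proof.* Let $0\le\alpha<2$. We use the standard facts $A_l^\alpha\asymp l^\alpha$ and $\Delta^LA_l^\alpha=A_l^{\alpha-L}=O(l^{\alpha-L})$ for $l\ge1$.

Fix a smooth function $\eta$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Fix a smooth function $\chi$ supported in $[\frac14,2]$ and equal to $1-\eta$ on $[0,\frac32]$. Then
$$b_l=\eta(l/n)A_{n-l}^\alpha/A_n^\alpha,\qquad c_l=\chi(l/n)$$
are bumps, and
$$\sigma_n^\alpha g=b*g+c*\sigma_n^\alpha g,\qquad \|b*g\|\lesssim\|g\|.\tag{8}$$

**Step 1: the upper bound for $\alpha>0$.** The number $A_n^\alpha\sigma_n^\alpha g(z)$ is the coefficient of $\lambda^n$ in $g(\lambda z)(1-\lambda)^{-1-\alpha}$. Hence
$$\sigma_n^\alpha g(z)=\frac1{A_n^\alpha r_n^n}\int_{\mathbb T}\frac{g(r_n\xi z)\,\bar\xi^{\,n}}{(1-r_n\xi)^{1+\alpha}}\,d\xi\qquad(|z|\le1).$$
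If $z\in I_j$ and $\xi z\in I_k$, then $|1-r_n\xi|\asymp\langle j-k\rangle/n$. So $|\sigma_n^\alpha g|\lesssim(KG(g))_j$ on $I_j$. By Lemmas 2(b) and 1(b),
$$\|c*\sigma_n^\alpha g\|\lesssim\|KG(g)\|_w\lesssim\kappa_n(\alpha)\|g\|.$$
Since $\kappa_n(\alpha)\ge1$, (8) gives $N_n(\alpha)\lesssim\kappa_n(\alpha)$.

**Step 2: the upper bound for $\alpha=0$.** Suppose that $\Lambda$ is bounded. We have $c*S_ng=c^\sharp*S_n(g_{r_n})$. By Lemma 2(b), (5), (R1) and Lemma 1(b),
$$\|c*S_ng\|^p\le Cn^{-s}\int_{\mathbb T}|g_{r_n}|^pv_n\,d\xi\le C\|G(g)\|_w^p\le C'\|g\|^p,$$
with $C,C'$ independent of $n$. By (8), $\sup_nN_n(0)<\infty$.

**Step 3: a matrix controlled by $N_n(\alpha)$.** Define, using the principal branch,
$$B_{jk}=\big(n(1-\zeta_k\bar\zeta_j)\big)^{-1-\alpha}\quad(j\ne k),\qquad B_{jj}=0 .$$
We claim that
$$\|B\|_{\ell^p(w)\to\ell^p(w)}\lesssim N_n(\alpha).\tag{9}$$

Put $\psi=\Phi_c/n$. Given a vector $x$, let $g(z)=\sum_kx_k\psi(z\bar\zeta_k)$. By (6) and Lemma 1(a), $\|g\|\lesssim\|x\|_w$. Applying Lemma 2(c) to $h=\sigma_n^\alpha g$ shows that the matrix
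$$Y_{jk}=(\sigma_n^\alpha\psi)(\zeta_j\bar\zeta_k)$$
has norm $\lesssim N_n(\alpha)$. Its diagonal entries are $O(1)$.

Let $j\ne k$ and $\xi=\zeta_k\bar\zeta_j$. Since $\xi^n=1$,
$$nA_n^\alpha Y_{jk}=\sum_{l\ge0}A_l^\alpha\chi(1-l/n)\,\xi^l .$$
The sequence $e_l=A_l^\alpha(1-\chi(1-l/n))$ vanishes for $l\le n/2$ and satisfies $|\Delta^5e_l|\lesssim l^{\alpha-5}$ for $l>n/2$. So, for $|z|<1$,
$$\Big|(1-z)^{-1-\alpha}-\sum_{l\ge0}A_l^\alpha\chi(1-l/n)z^l\Big|=\frac{|\sum_l(\Delta^5e)_lz^l|}{|1-z|^5}\lesssim\frac{n^{\alpha-4}}{|1-z|^5}.$$
Let $z\to\xi$ and divide by $n^{1+\alpha}$. This shows that $B-n^{-\alpha}A_n^\alpha Y$ is negligible, which proves (9).

In the remaining steps we use the fact that taking entrywise real or imaginary parts does not increase the norm of a matrix on $\ell^p(w)$. This holds because entrywise complex conjugation preserves the norm.

**Step 4: the lower bound for $0<\alpha<2$.** Represent $j,k$ in $\{0,\dots,n-1\}$ and put $t=2\pi(k-j)/n$. For $0<|t|<2\pi$, the principal argument of $1-e^{it}$ is $(t-\pi\operatorname{sgn}t)/2$. Thus
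$$e^{i(1+\alpha)t/2}B_{jk}=|B_{jk}|\,e^{i(1+\alpha)\pi\operatorname{sgn}(t)/2}.$$
The factor $e^{i(1+\alpha)t/2}$ is a unimodular function of $j$ times a unimodular function of $k$. So the matrix on the left has the same norm as $B$. Its real part has entries $-\sin(\pi\alpha/2)|B_{jk}|$.

Now $\sin(\pi\alpha/2)>0$, and $|B_{jk}|\asymp K_{jk}$ for $j\ne k$. Hence
$$\kappa_n(\alpha)\lesssim1+\|B\|\lesssim N_n(\alpha).$$

**Step 5: the lower bound for $\alpha=0$.** In this case
$$B_{jk}=\frac1{2n}\Big(1+i\cot\frac{\pi(k-j)}n\Big)\qquad(j\ne k).$$
Taking real parts gives $[\mathbb Z_n]=\|E_{\mathbb Z_n}\|\lesssim N_n(0)$. It follows that $[J]\lesssim N_n(0)$ whenever $J$ has at least $n/8$ elements.

Suppose that $J$ has $m<n/8$ elements, and let $J'=J+m$. On $J'\times J$, the entries of $\operatorname{Im}B$ have constant sign and modulus $\gtrsim1/m$. Applying $\operatorname{Im}B$ to $u\mathbf 1_J$ gives
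$$m^{-1}w(J')^{1/p}u(J)^{1/p'}\lesssim N_n(0).$$
The same holds with $J$ and $J'$ interchanged. Multiplying the two inequalities, we get $[J]\le[J][J']\lesssim N_n(0)^2$. So $\Lambda$ is bounded if $\sup_nN_n(0)<\infty$. ∎

## 4. Proof of Theorem A

Part 2 follows from (4) and Proposition 3.

**Part 1.** By (4) and Proposition 3, it remains to show that $\kappa_n\asymp\tau_n$.

The matrix $K$ is symmetric, so by duality its norm on $\ell^{p'}(u)$ is also $\kappa_n$. Applying it to $u\mathbf 1_J\in\ell^p(w)$ and to $w\mathbf 1_J\in\ell^{p'}(u)$ gives $\tau_n\le\kappa_n$.

For the converse, let $\nu$ and $\lambda$ have masses $u_j$ and $w_j$ at the points $j/n\in\mathbb R/\mathbb Z$. For each of the two dyadic systems in (R3), form the operator in (R2) with $\gamma_I=(n|I|)^{-1-\alpha}$ if $|I|\ge1/n$, and $\gamma_I=0$ otherwise.

Summing a geometric series shows that its kernel at $(j/n,k/n)$ is $\lesssim K_{jk}$. So it satisfies the hypotheses of (R2) with $\tau\lesssim\tau_n$. By (R3), the sum of the two kernels is $\gtrsim K_{jk}$. Therefore
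$$\|K(fu)\|_{\ell^p(w)}\lesssim\tau_n\|f\|_{\ell^p(u)}=\tau_n\|fu\|_{\ell^p(w)}$$
for all $f$. This says that $\kappa_n\lesssim\tau_n$.

**Part 3.** We show that, for $\alpha>0$,
$$\sup_mm^{-\alpha}\Lambda(m)\le\sup_n\kappa_n(\alpha)\lesssim\sum_{m\ge1}m^{-1-\alpha}\Lambda(m).\tag{10}$$
If $J$ has $m$ elements, then $K\ge m^{-\alpha}E_J$ entrywise. This gives the first inequality.

For the second, let $J$ have $m\le n$ elements and put $F_m=m^{-1}\sum_{l\in\mathbb Z_n}E_{J+l}$. Each index lies in $J+l$ for exactly $m$ values of $l$. By Jensen's inequality,
$$\|F_mx\|_w^p\le\frac1m\sum_l\|E_{J+l}x\|_w^p\le\frac{\Lambda(m)^p}m\sum_l\|x\mathbf 1_{J+l}\|_w^p=\Lambda(m)^p\|x\|_w^p .$$
Also $(F_m)_{jk}\ge(m-|j-k|)_+/m^2$. It follows that
$$K\lesssim\sum_{m=1}^nm^{-1-\alpha}F_m$$
entrywise: use $m=1$ on the diagonal, and $|j-k|<m\le2|j-k|$ off it. This proves (10).

By (3), for every $M>2$,
$$[J]^p\le\frac{w(J)}{m\min_{k\in J}w_k}\le C_Mm^{M-1}.$$
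Hence $\alpha_*=\limsup\log\Lambda(m)/\log m$ lies in $[0,1/p]$. By (10) and part 1, $\Sigma$ contains $(\alpha_*,2)$ and is disjoint from $(0,\alpha_*)$. Since $\Sigma$ is a half-line, $\inf\Sigma=\alpha_*$. ∎

## 5. Proof of Theorem B

In this section, constants may depend on $\mu$. Put $\mu_j=\mu(I_j)$. By (2), Harnack's inequality and the formula for the Poisson kernel,
$$n^2w_k\asymp\omega(r_n\xi)\asymp n\sum_j\mu_j\langle j-k\rangle^{-2}\qquad(\xi\in I_k).\tag{11}$$
The quantities $\kappa_n$ and $[J]$ are unchanged when $w$ is multiplied by a constant. They change by bounded factors when $w$ is replaced by a comparable sequence. We make such replacements freely.

### Part 1

By Theorem A, (5) and (11), we have $0\in\Sigma$ if and only if the functions $\omega(r_n\,\cdot)$ have bounded $A_p$ constants.

By Hölder's inequality, a weight $v$ has $A_p$ constant at most $C$ if and only if
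$$\Big(\frac1{|I|}\int_I\phi\Big)^p\int_Iv\le C\int_I\phi^pv$$
for all arcs $I$ and all $\phi\ge0$. This condition is rotation invariant and linear in $v$. It is therefore preserved by convolution with Poisson kernels, which proves sufficiency.

Conversely, suppose that the $A_p$ constants are bounded. By (R1), the functions $\omega(r_n\,\cdot)$ are bounded in some $L^{1+\varepsilon}$. So $\mu$ has a density $v$, and $\omega(r_n\,\cdot)\to v$ almost everywhere. Fatou's lemma gives $v\in A_p$.

### Part 2

*Proper support.* If $\operatorname{supp}\mu\ne\mathbb T$, then $\omega(r_n\xi)\asymp1/n$ on a fixed arc, while its mean over $\mathbb T$ is constant. So $\Lambda(n)\ge[\mathbb Z_n]\gtrsim n^{1/p}$, and $\inf\Sigma=1/p$.

For the other two cases put $\alpha=1/p$, so that $1+\alpha=2-1/p'$. It suffices to show that the norms $\kappa_n$ of $K$ on $\ell^{p'}(u)$ are unbounded.

*An atom.* After a rotation, $\mu(\{1\})>0$. For fixed $k$, dominated convergence gives
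$$n^{-1}\omega(r_n\zeta_k)\to\frac{2\mu(\{1\})}{1+4\pi^2k^2}.$$
Apply $K$ to the unit vector at $0$. For every fixed $R$,
$$\liminf_n\kappa_n^{p'}\ge\liminf_n\sum_{k=0}^R(1+k)^{1-2p'}\frac{u_k}{u_0}\gtrsim\sum_{k=0}^R\frac1{1+k},$$
with a constant independent of $R$. Hence $\kappa_n\to\infty$.

*Porous support.* By (11) we may take $w_k=\sum_j\mu_j\langle j-k\rangle^{-2}$, so that $w_k\ge\mu_k$. Put
$$q_k=\min\{\langle j-k\rangle:\mu_j>0\}.$$
The vector $x=(\mu_j)$ satisfies $\|x\|_{\ell^{p'}(u)}^{p'}\le\mu(\mathbb T)$ and $(Kx)_k\ge q_k^{1/p'}w_k$. Thus
$$\kappa_n^{p'}\mu(\mathbb T)\gtrsim\sum_kq_kw_k=\sum_j\mu_j\sum_k\frac{q_k}{\langle j-k\rangle^2}.$$
By porosity, there is a constant $C$ such that each range $2^l\le k-j<2^{l+1}$ with $C\le2^l\le n/4$ contains $\gtrsim2^l$ indices $k$ with $q_k\gtrsim2^l$. So the inner sum is $\gtrsim\log n$ for large $n$, and $\kappa_n\to\infty$.

### Part 3

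Rows 1 and 6 follow from parts 1 and 2. For the other rows, note that $\kappa_n(\alpha)$ is the norm on unweighted $\ell^2$ of the matrix
$$H_{jk}=(w_j/w_k)^{1/2}\langle j-k\rangle^{-1-\alpha}.$$
When $\alpha>0$, any part of $H$ on which $w_j\lesssim w_k$ has norm $O(1)$, by Young's inequality.

*A common estimate for rows 2–4.* The density $v$ is even, increasing on $[0,\pi]$, and satisfies $v(t)\lesssim v(t/2)$. Extend it periodically. Then
$$v(t-\theta)\lesssim v(t)+v(\theta),\qquad v(\theta)\lesssim v(t)+v(t-\theta).$$
Also $v\gtrsim v(t)$ on an interval of length $1/n$ with endpoint $t$. Integrating these three estimates against the Poisson kernel gives
$$\omega(r_ne^{it})\asymp v(t)+\omega(r_n),\qquad \omega(r_n)\asymp\int_0^\pi\frac{n\,v(\theta)}{1+n^2\theta^2}\,d\theta .$$
The last integral is $\asymp(\log n)/n$ in row 2, and $\asymp1/n$ in rows 3 and 4.

In particular, $w_j\lesssim w_k$ when $|j|\le2|k|$. Bounding the rest of $H$ by its Hilbert–Schmidt norm, we get
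$$\kappa_n(\alpha)^2\lesssim1+\sum_j\langle j\rangle^{-2-2\alpha}\sum_{|k|<|j|/2}\frac{w_j}{w_k}.\tag{12}$$

*Row 2.* We may take $w_j=1+\log n+|j|$. In (12) we have $w_j/w_k\le\langle j\rangle/\langle k\rangle$, so the inner sum is $\lesssim\langle j\rangle\log(1+\langle j\rangle)$. Hence every $\alpha>0$ lies in $\Sigma$. Since $|t|\notin A_2$, we have $0\notin\Sigma$.

*Row 3.* We may take $w_j=(L+|j|)^\gamma$, where $L=n^{1-1/\gamma}=n^{2a}$. Then $\sum_kw_k^{-1}\asymp L^{1-\gamma}$, and
$$[\mathbb Z_n]^2\asymp(n/L)^{\gamma-1}=n^{2a}.$$
So $\inf\Sigma\ge a$.

Now take $\alpha=a$ in (12). The terms with $|j|\le L$ have $w_j\asymp w_k$ and contribute $O(1)$. Since $\gamma-1-2a=2a(\gamma-1)>0$, the other terms contribute
$$\lesssim L^{1-\gamma}\sum_{L<|j|\le n/2}|j|^{\gamma-2-2a}\lesssim L^{1-\gamma}n^{2a(\gamma-1)}=1 .$$
Hence $a\in\Sigma$.

*Row 4.* We may take $w_j=v(2\pi|j|/n)+1/n$. The mean of $w$ is $\asymp1$, and $w_j\lesssim1/n$ for $|j|\le L(\log n)^{1/\gamma}$, with $L$ as above. Thus
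$$[\mathbb Z_n]^2\gtrsim n^{2a}(\log n)^{1/\gamma},$$
and $a\notin\Sigma$ by (10).

Let $\alpha>a$. In (12), the terms with $|j|\le L$ again contribute $O(1)$. The ratios $w_j/w_k$ exceed those of row 3 by at most a factor $O(\log n)$. So the other terms contribute $O(L^{-2(\alpha-a)}\log n)=O(1)$. Hence $\alpha\in\Sigma$.

*Row 5.* By part 2, $\inf\Sigma=1/2$. Let $\alpha=1/2$. By (11) we may take $w_k=1/q_k$, with $q_k$ as above. The part of $H$ on which $q_k\le2q_j$ has norm $O(1)$.

Let $y_k$ be $1$ plus the distance from $k$ to the two endpoints of the interval $\{j:\mu_j>0\}$. If $q_k>2q_j$, then $k$ lies outside this interval, and
$$y_k=q_k\le2|j-k|,\qquad y_j\le y_k+|j-k|\le3|j-k|.$$
For these pairs,
$$H_{jk}\le q_k^{1/2}\langle j-k\rangle^{-3/2}\lesssim\frac1{y_j+y_k}.$$
The sequence $y$ takes each positive integer value at most four times. By Hilbert's inequality, this part of $H$ also has norm $O(1)$. So $1/2\in\Sigma$. ∎

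## 6. Proof of Theorem C

In (R4), write $g_\zeta=\sum b_k(\zeta)z^k$ and put $e_k=\int|b_k|^2\,d\mu$. Then $\sum e_k<\infty$. Comparing coefficients gives
$$f-S_nf=b_nz^{n+1}+(z-\zeta)\sum_{k>n}b_kz^k .$$
The same truncation of $g_\zeta$ underlies the modified Taylor polynomials of [MR2].

The function that (R4) associates with $f-S_nf$ is therefore
$$b_n\sum_{l=0}^n\zeta^{n-l}z^l+\sum_{k>n}b_kz^k .$$
Since $|\zeta|\le1$, we obtain
$$\|f-S_nf\|_{\mathcal D_\omega}^2\le(n+1)e_n+\sum_{k>n}e_k,\tag{13}$$
with equality when $\mu=\delta_1$. The tail sum tends to $0$, and $N^{-1}\sum_{n<N}(n+1)e_n\to0$ by Kronecker's lemma. This proves the first assertion.

Choose positive numbers $\varepsilon_n\to0$ with $\sum e_n/\varepsilon_n<\infty$, and put $E=\{n:(n+1)e_n>\varepsilon_n\}$. Then $\sum_{n\in E}1/(n+1)<\infty$. By (13), $S_nf\to f$ outside $E$.

For sharpness, take $\omega=P\delta_1$ and $f=(z-1)\sum b_kz^k$. Then $(e_k)$ can be any nonnegative summable sequence, and equality holds in (13).

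* Take $e_{2^l}=l^{-2}$ for $l\ge1$, and $e_k=0$ otherwise. Then the means $N^{-1}\sum_{n<N}\|S_nf-f\|^q$ are unbounded for every $q>2$.
* Given an infinite set $E$ with $\sum_{n\in E}1/(n+1)<\infty$, choose $t_n\to\infty$ with $\sum_{n\in E}t_n/(n+1)<\infty$. Take $e_n=\mathbf 1_E(n)\,t_n/(n+1)$. Then $\|S_nf\|\to\infty$ along $E$. ∎

Theorem C implies the positive theorem of [MPR] by the classical passage from strong to ordinary summability. For $\alpha>1/2$, the Cauchy–Schwarz inequality gives
$$\|\sigma_N^\alpha f-f\|\le\frac1{A_N^\alpha}\sum_{n\le N}A_{N-n}^{\alpha-1}\|S_nf-f\|\lesssim\Big(\frac1N\sum_{n\le N}\|S_nf-f\|^2\Big)^{1/2}\to0 .$$
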